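\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Lan}{\mathcal{L}_p^{\mathrm{an}}}
\newcommand{\LGr}{\mathcal{L}_p^{\mathrm{Gr}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\nr}{nr}
\renewcommand{\labelenumi}{(\roman{enumi})}

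\begin{document}
\title{Exceptional zeroes of symmetric powers of ordinary CM forms:\\ a proof by classical methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Harron's theorem that the exceptional zero conjecture holds for symmetric powers of CM newforms at ordinary primes. It includes a proof of the underlying derivative formula for the Kubota--Leopoldt $p$-adic $L$-function. For this we follow the theta series method of Dasgupta and Kakde, but replace its geometric input, the Deligne--Ribet $q$-expansion principle, by one Hecke operator and a dimension count. Greenberg's $L$-invariant is read off from the logarithm of a Hecke character.
\end{abstract}

\tableofcontents

\section{Introduction}

A $p$-adic $L$-function is tied to the complex $L$-function of a motive $M$ by identities
\begin{equation}\label{eqn:interp}
L_p(a,M,\chi)=\mc{E}(a,M,\chi)\,\frac{L(a,M,\chi^{-1})}{\Omega_{a,M,\chi}},
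\end{equation}
one for each critical pair $(a,\chi)$. Here $a$ is an integer, $\chi$ is a Dirichlet character of $p$-power conductor, $\Omega_{a,M,\chi}$ is a period, and $\mc{E}(a,M,\chi)$ is a product of factors of Euler type. A critical pair at which $\mc{E}$ vanishes is a \emph{trivial zero}. The exceptional zero conjecture makes two predictions at such a point, assuming the complex value is non-zero.
\begin{enumerate}
\item The order of the zero equals the number of vanishing factors of $\mc{E}$. The leading coefficient is then a non-zero multiple of the right-hand side of \eqref{eqn:interp} with these factors deleted. The multiplier is the analytic $L$-invariant $\Lan$.
\item This multiplier equals an invariant $\LGr$ that Greenberg \cite{Gre94} defines by Galois cohomology.
\end{enumerate}

Harron \cite{Har13} proved both for the symmetric powers of a $p$-ordinary newform with complex multiplication by a field $F$, and evaluated the invariants. We reprove his two main theorems, under the same hypotheses, as Theorems \ref{thm:A} and \ref{thm:B}. Before his work, Greenberg had computed the arithmetic invariant for CM elliptic curves \cite{Gre94}, and Dabrowski and Delbourgo had treated their symmetric squares \cite{DD97}.

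We keep Harron's first step, which splits the symmetric power into summands and traces the trivial zero to the quadratic character $\theta$ of $F$. The analytic difficulty then lies in the derivative at $s=0$ of the Kubota--Leopoldt function of $\theta$. Harron quotes its value from Ferrero--Greenberg \cite{FG78}, Gross--Koblitz \cite{GK79} and Gross \cite{Gro81}. That route passes through the $p$-adic Gamma function, the Gross--Koblitz formula (see \cite{Rob01} for an elementary proof) and Stickelberger's factorization of Gauss sums. Later proofs use Galois representations in Hida families \cite{DDP11} or the geometry of the eigencurve \cite{BDP22}.

The simplest proof we know of, and the closest to ours, is that of Dasgupta and Kakde \cite{DK20}, who work over totally real fields. They find a congruence between theta series and Eisenstein series with group ring coefficients, and pass to constant terms by the $q$-expansion principle of Deligne and Ribet \cite{DR80}. That principle rests on an irreducibility theorem for moduli spaces in characteristic $p$.

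Our main simplification is to remove this geometric input. We write a congruence of the Dasgupta--Kakde kind using forms of one fixed level prime to $p$ (Proposition \ref{prop:cong}). If it failed for the constant terms, a form $H$ of odd weight would be congruent to $1$ modulo $p$. The commutator of multiplication by $H$ with a Hecke operator $T_\ell$ would then act modulo $p$ as the substitution $q\mapsto q^\ell$, up to a unit, while raising the weight by a fixed amount. This would make the dimensions of spaces of modular forms grow exponentially (Lemma \ref{lem:const}). The lemma is a special case of known results, and its use to control $L$-values goes back to Serre \cite{Ser73}; see also \cite{Katz73,DR80}. We have not found this proof of it in the literature.

On the arithmetic side, Harron obtains the formula $\LGr=-2\log_p(\alpha_p)/(k-1)$ from a theorem on adjoint $L$-invariants, by differentiating along a Hida family. We read it off from one explicit cohomology class, in the spirit of Greenberg's computations in \cite{Gre94}. The same argument shows that the line whose slope defines $\LGr$ exists, with no appeal to the vanishing of a Selmer group (see Remark \ref{rem:selmer}).

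Apart from the existence of the objects in the statements, we use only class field theory, the classical facts listed in \S\ref{sec:mf}, and the functional equations and non-vanishing at $s=1$ of the $L$-functions of Dirichlet and Hecke.

\subsection{Notation and conventions}

Let $p$ be an odd prime. We regard $\ol\QQ$ as a subfield of both $\CC$ and $\ol\QQ_p$. This singles out a complex conjugation $c$, decomposition and inertia groups $G_p\supset I_p$ in $G_\QQ$, and an arithmetic Frobenius $\Frob_p\in G_p/I_p$. We factor the cyclotomic character as $\chi_p=\omega\langle\cdot\rangle$, with $\omega$ the Teichm\"uller character, and we take $\log_pp=0$.

The imaginary quadratic field $F$ has discriminant $-D$, character $\theta$, class number $h$, and $w$ roots of unity. We will see in \S\ref{sec:sym} that $p$ splits in $F$. Write $(p)=\mf p\ol{\mf p}$, where $\mf p$ is induced by $F\subset\ol\QQ_p$, and let $\mf p^h=(\pi)$. Put
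\[
\lambda=\frac{\log_p\ol\pi}{h}.
\]
As $\ol\pi$ is a $p$-adic unit and not a root of unity, $\lambda\neq0$.

\subsection{\texorpdfstring{$p$-adic $L$-functions}{p-adic L-functions}}\label{sec:padic}

Our normalizations are those of \cite{Har13}. For a measure $\mu_M$ on $\mathrm{Gal}(\QQ(\mu_{p^\infty})/\QQ)$, set
\[
L_p(a,M,\chi)=\int\chi\chi_p^a\,d\mu_M,\qquad L_{p,i}(s,M)=\int\omega^i\langle\cdot\rangle^s\,d\mu_M.
\]
The branch $L_{p,i}$ is analytic in $s\in\ZZ_p$, and equals $L_p(a,M,\one)$ at integers $s=a\equiv i\pmod{p-1}$. Characters are taken primitive, so $\chi(p)=0$ unless $\chi=\one$. A measure satisfying \eqref{eqn:interp} exists in the following two cases.

First, let $g$ be a $p$-ordinary newform of weight $\kappa\ge2$ and level prime to $p$, whose Hecke polynomial at $p$ has unit root $\alpha$ and other root $\beta$ (see \cite{MTT86}). The critical pairs are those with $1\le a\le\kappa-1$, and
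\begin{equation}\label{eqn:Eg}
\mc E(a,g,\chi)=\bigl(1-\chi(p)p^{a-1}\alpha^{-1}\bigr)\bigl(1-\chi^{-1}(p)p^{-a}\beta\bigr).
\end{equation}
The values of the non-zero periods $\Omega_{a,g,\chi}$ will play no role.

Second, let $\vartheta$ be $\theta$ or $\one$ (see \cite{Iwa72}; $\mu_\one$ is only a pseudo-measure). The critical pairs and the factors are given by
\begin{equation}\label{eqn:Etheta}
\mc E(a,\vartheta,\chi)=
\begin{cases}
1-p^{-a}(\vartheta\chi^{-1})(p)&\text{if }a\le0\text{ and }(\vartheta\chi)(-1)=(-1)^{a+1},\\
1-p^{a-1}(\vartheta\chi)(p)&\text{if }a\ge1\text{ and }(\vartheta\chi)(-1)=(-1)^{a}.
\end{cases}
\end{equation}
The period is $1$ in the first case. In the second it is the factor in the functional equation, so that $L(a,\vartheta\chi^{-1})/\Omega_{a,\vartheta,\chi}=L(1-a,\vartheta\chi)$.

\subsection{Hecke characters and modular forms}\label{sec:mf}

A Hecke character $\xi$ of $F$ of conductor $\mf f$ has type $(t,0)$ if $\xi((x))=x^t$ whenever $x\equiv1\pmod{\mf f}$. We also write $\xi$ for the $p$-adic character of $G_F$ that sends an arithmetic Frobenius at $\mf l$ to $\xi(\mf l)$ for each prime $\mf l\nmid\mf f\mf p$; it is unramified at these primes. We put $\xi^c(\mf a)=\xi(\ol{\mf a})$. Let $M_j$ be the space of holomorphic modular forms of weight $j$ on $\Gamma_0(D)$ with character $\theta^j$, so that $M_iM_j\subset M_{i+j}$. We need five standard facts.

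\begin{itemize}
\item[(M1)] If $\xi$ is primitive of type $(t,0)$ with $t\ge1$, then $\Theta_\xi=\sum_{\mf a}\xi(\mf a)q^{\Nm\mf a}$ is a cuspidal newform of weight $t+1$, level $D\,\Nm\mf f$ and character $a\mapsto\theta(a)\xi((a))a^{-t}$. Its $L$-function is $L(s,\xi)$ and its Galois representation is $\Ind_F^\QQ\xi$. Every newform of weight at least $2$ with CM by $F$ arises in this way. See \cite[Theorem 4.8.2]{Miy89} and \cite[\S\S3--4]{Rib77}.

\item[(M2)] For odd $\kappa\ge3$, the Eisenstein series
\[
E_\kappa=\frac{L(1-\kappa,\theta)}2+\sum_{b\ge1}q^b\sum_{d\mid b}\theta(d)d^{\kappa-1},\qquad
E^*_\kappa=\sum_{b\ge1}q^b\sum_{d\mid b}\theta(b/d)d^{\kappa-1}
\]
lie in $M_\kappa$. The first formula also defines $E_1\in M_1$. See \cite[\S\S4.5, 4.8]{DS05}.

\item[(M3)] For even $t\ge4$, let $A_t=1-(2t/B_t)\sum_{b\ge1}\sigma_{t-1}(b)q^b\in M_t$ be the Eisenstein series of level one. By the von Staudt--Clausen theorem, $A_t\equiv1\pmod{p^r}$ if $(p-1)p^{r-1}\mid t$. The forms $A_4^3=1+\cdots$ and $\Delta=q+\cdots$ in $M_{12}$ have integer coefficients.

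\item[(M4)] For a prime $\ell\nmid D$, the space $M_j$ is stable under the Hecke operator \cite[\S5.2]{DS05}
\[
T_\ell\Bigl(\sum a_bq^b\Bigr)=\sum a_{\ell b}q^b+\theta(\ell)^j\ell^{j-1}\sum a_bq^{\ell b}.
\]

\item[(M5)] By the valence formula, $\dim_\CC M_j\le1+j\,[\mathrm{SL}_2(\ZZ):\Gamma_0(D)]/12$.
\end{itemize}

\section{The symmetric powers and their summands}\label{sec:sym}

Fix a $p$-ordinary newform $f$ of weight $k\ge2$, level prime to $p$ and character $\psi$, with CM by $F$. By (M1), $f=\Theta_\eta$ for some $\eta$ of type $(k-1,0)$, and $p$ is prime to $D$ and to the conductor of $\eta$. The $p$th coefficient of $f$ is non-zero, so $F$ has an ideal of norm $p$. Hence $p$ splits, $\theta(p)=1$, and $G_p\subset G_F$.

\begin{lemma}\label{lem:roots}
Let $\xi$ be primitive of type $(t,0)$, with $t\ge1$ and conductor prime to $p$. Then $\Theta_\xi$ is $p$-ordinary with unit root $\xi(\ol{\mf p})$, it has no trivial zero, and $\log_p\xi(\ol{\mf p})=t\lambda$.
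\end{lemma}

\begin{proof}
The roots of the Hecke polynomial at $p$ are $\xi(\mf p)$ and $\xi(\ol{\mf p})$. The character $x\mapsto\xi((x))x^{-t}$ has finite order, so $\xi(\mf p)^h=\pi^t$ and $\xi(\ol{\mf p})^h=\ol\pi^{\,t}$ up to roots of unity. This gives the logarithm, and shows that the roots have $p$-adic valuations $t$ and $0$. Both have complex absolute value $p^{t/2}$. Thus neither is an integral power of $p$, and \eqref{eqn:Eg} never vanishes.
\end{proof}

In particular, the unit root of $f$ is $\alpha_p=\eta(\ol{\mf p})$, and
\begin{equation}\label{eqn:alpha}
\log_p\alpha_p=(k-1)\lambda.
\end{equation}

Let $\rho_f=\Ind_F^\QQ\eta$, whose determinant is $\psi\chi_p^{k-1}$. For a positive integer $n=2m+\epsilon$ with $\epsilon\in\{0,1\}$, put
\[
\rho_n=(\Sym^n\rho_f)\otimes(\det\rho_f)^{-m}.
\]
Let $\nu=\eta/\eta^c$, which is a unitary Hecke character. For $1-\epsilon\le j\le m$, let $f_j$ be the theta series of the primitive character attached to $\eta^\epsilon\nu^j\Nm^{j(k-1)}$. This character has type $((2j+\epsilon)(k-1),0)$ and conductor prime to $p$, so Lemma \ref{lem:roots} applies to $f_j$. The following decomposition is the one used in \cite[\S2]{Har13}.

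\begin{proposition}\label{prop:decomp}
We have $\Ind_F^\QQ(\eta^\epsilon\nu^j)\cong\rho_{f_j}(-j(k-1))$, and
\[
\rho_{2m}\cong\theta^m\oplus\bigoplus_{j=1}^m\Ind_F^\QQ\nu^j,\qquad
\rho_{2m+1}\cong\bigoplus_{j=0}^m\Ind_F^\QQ(\eta\nu^j).
\]
\end{proposition}

\begin{proof}
The first claim holds because the norm corresponds to $\chi_p$. Choose a basis $x$, $y=cx$ of $\rho_f$ on which $G_F$ acts by $\eta$ and $\eta^c$. In $\rho_n$, the group $G_F$ acts on $x^{m+\epsilon+j}y^{m-j}$ by $\eta^\epsilon\nu^j$, and $c$ sends this monomial to $(-1)^mx^{m-j}y^{m+\epsilon+j}$. For $1-\epsilon\le j\le m$ the two monomials are distinct and span $\Ind_F^\QQ(\eta^\epsilon\nu^j)$. When $n$ is even there remains $x^my^m$, which spans $\theta^m$.
\end{proof}

So $L(s,\rho_n)$ is the product of the $L(s+j(k-1),f_j)$ and, if $n$ is even, of $L(s,\theta^m)$. Following Dabrowski \cite{Dab93} and Harron, we define $\mu_{\rho_n}$ as the convolution of the $\chi_p^{j(k-1)}\mu_{f_j}$ and, if $n$ is even, of $\mu_{\theta^m}$. A pair is critical for $\rho_n$ when it is critical for every summand. At such a pair \eqref{eqn:interp} holds, with $\mc E$ and $\Omega$ the products of those of the summands.

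\section{A congruence for Dirichlet \texorpdfstring{$L$}{L}-values}

This section involves only $F$ and the split prime $p$. Let $\mc O\subset F$ be the valuation ring of $\mf p$. It has uniformizer $p$, and $\mc O/p^r\mc O=\ZZ/p^r\ZZ$. Congruences are taken in $\mc O$ or $\mc O[[q]]$, and $a_b(G)$ denotes the coefficient of $q^b$ in $G$.

\begin{lemma}\label{lem:const}
Let $\kappa$ and $s$ be positive integers with $\kappa\equiv1\pmod{p-1}$, and let $G\in M_\kappa$ have coefficients in $F$. If $a_b(G)\in p^s\mc O$ for all $b\ge1$, then $a_0(G)\in p^s\mc O$.
\end{lemma}

\begin{proof}
Suppose not. Then $H=G/a_0(G)$ lies in $\mc O[[q]]$ and $H\equiv1\pmod p$. Since $p\nmid D$, the Dirichlet character $\theta\omega$ is non-trivial, so there is a prime $\ell\nmid Dp$ with $\theta(\ell)\ell\not\equiv1\pmod p$. For $g\in M_j\cap\mc O[[q]]$, put
\[
g'=T_\ell(Hg)-H\,T_\ell(g)\ \in\ M_{j+\kappa}\cap\mc O[[q]].
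\]
As $\kappa$ is odd and $\ell^\kappa\equiv\ell\pmod p$, the formula in (M4) gives
\begin{equation}\label{eqn:comm}
g'\equiv\theta(\ell)^j\ell^{j-1}\bigl(\theta(\ell)\ell-1\bigr)\,g(q^\ell)\pmod p,
\end{equation}
and the scalar on the right is a unit.

Let $S_j$ be the set of orders at $q=0$ of the non-zero reductions modulo $p$ of forms in $M_j\cap\mc O[[q]]$. If $g$ realizes $e\in S_j$, then by \eqref{eqn:comm} the forms $A_4^3g'$ and $\Delta g'$ realize $\ell e$ and $\ell e+1$ in $S_{j+\kappa+12}$. Hence $|S_{j+\kappa+12}|\ge2|S_j|$. Since $S_{12}$ is not empty,
\[
|S_{12+i(\kappa+12)}|\ge2^i\qquad\text{for all }i\ge0.
\]
On the other hand, $|S_j|\le\dim_\CC M_j$. Indeed, if $g_1,\dots,g_d$ realize $e_1<\dots<e_d$, then the matrix $(a_{e_u}(g_v))_{u,v}$ is triangular and invertible modulo $p$, so its determinant is a non-zero complex number. This contradicts (M5).
\end{proof}

We now compare a theta series with the sum of two Eisenstein series. The idea of such a comparison is due to Dasgupta and Kakde \cite{DK20}.

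\begin{proposition}\label{prop:cong}
Let $r\ge1$, $t=hw(p-1)p^{r-1}$ and $z=\ol\pi^{\,t/h}$. Then
\[
L(-t,\theta)\equiv2(1-z)L(0,\theta)\pmod{p^{2r}}.
\]
\end{proposition}

\begin{proof}
For an ideal $\mf a$ with $\mf a^h=(x)$, set $\xi(\mf a)=x^{t/h}\in F$. This does not depend on $x$, because $w$ divides $t/h$. It defines a Hecke character of conductor $1$ and type $(t,0)$, with $\xi(\ol{\mf p})=z$ and $\xi(\mf a)\xi(\ol{\mf a})=(\Nm\mf a)^t$. Write $E=E_{t+1}$ and $E^*=E^*_{t+1}$. By (M1)--(M3), the form
\[
G=E+E^*-2\Theta_\xi+2(z-1)(E_1A_t-E^*)
\]
lies in $M_{t+1}$ and has coefficients in $F$. Its constant term is $\frac12L(-t,\theta)+(z-1)L(0,\theta)$. By Lemma \ref{lem:const}, it suffices to show that $a_b(G)\equiv0\pmod{p^{2r}}$ for all $b\ge1$.

Let $\mf a$ be an integral ideal. If $\mf p\nmid\mf a$, then $\xi(\mf a)\equiv1\pmod{p^r}$ by Euler's theorem. If $\mf p\mid\mf a$, then $\xi(\mf a)$ is divisible by $p^t$, hence by $p^{2r}$. This applies in particular to $d^t=\xi((d))$ for a positive integer $d$. Moreover, if $u\equiv v\equiv1\pmod{p^r}$ and $e\ge0$, then
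\begin{equation}\label{eqn:linear}
u+v\equiv1+uv\quad\text{and}\quad u^e-1\equiv e(u-1)\pmod{p^{2r}}.
\end{equation}

Write $b=p^eb_0$ with $p\nmid b_0$, and let $R=\sum_{d\mid b_0}\theta(d)$, which is the number of ideals of norm $b_0$. The ideals of norm $b$ prime to $\mf p$ are the $\ol{\mf p}^{\,e}\mf b$ with $\Nm\mf b=b_0$, and conjugation permutes these $\mf b$. Using $\theta(p)=1$ and \eqref{eqn:linear}, we find, modulo $p^{2r}$,
\begin{align*}
a_b(E+E^*)&\equiv\sum_{d\mid b_0}\theta(d)\bigl(d^t+(b_0/d)^t\bigr)\equiv R\,(1+b_0^t),\\
a_b(2\Theta_\xi)&\equiv z^e\sum_{\Nm\mf b=b_0}\bigl(\xi(\mf b)+\xi(\ol{\mf b})\bigr)\equiv z^eR\,(1+b_0^t).
\end{align*}
Subtracting gives
\begin{equation}\label{eqn:first}
a_b(E+E^*-2\Theta_\xi)\equiv-2(z-1)eR\pmod{p^{2r}}.
\end{equation}
Next, $E_1$ lies in $\mc O[[q]]$, since $L(0,\theta)=-D^{-1}\sum_{a=1}^D\theta(a)a$. So $E_1A_t\equiv E_1\pmod{p^r}$, and
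\begin{equation}\label{eqn:second}
a_b(E_1A_t-E^*)\equiv(e+1)R-R=eR\pmod{p^r}.
\end{equation}
As $p^r$ divides $z-1$, the congruences \eqref{eqn:first} and \eqref{eqn:second} give $a_b(G)\equiv0\pmod{p^{2r}}$.
\end{proof}

\section{The analytic \texorpdfstring{$L$}{L}-invariant}

All trivial zeroes will have $\chi=\one$, so we drop $\chi$ from the notation for $L$-invariants. Gross's $p$-adic regulator of $\theta$ (see \cite[(2.10)]{Gro81} and \cite[\S5]{GD23}) is $R_p(\theta)=\log_p(u)/\ord_{\mf p}(u)$, where $u=\pi/\ol\pi$. Since $\pi\ol\pi=p^h$, it equals $-2\lambda$.

\begin{theorem}[Harron]\label{thm:A}
Let $p$ be odd, let $f$ be a $p$-ordinary newform of weight $k\ge2$, level prime to $p$ and any character, with CM by $F$, and let $n\ge1$. Then $\rho_n$ has a trivial zero if and only if $n=2m$ with $m$ odd. In that case the trivial zeroes are $(0,\one)$ and $(1,\one)$, and both are simple. For $i=0,1$ we have
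\begin{equation}\label{eqn:main}
L'_{p,i}(i,\rho_n)=\Lan(i,\rho_n)\,\mc E^+(i,\rho_n)\,\frac{L(i,\rho_n)}{\Omega_{i,\rho_n,\one}}\neq0,
\end{equation}
where $\mc E^+(i,\rho_n)=\prod_{j=1}^m\mc E(i+j(k-1),f_j,\one)$ and
\[
\Lan(1,\rho_n)=-\Lan(0,\rho_n)=\Lan(1,\theta)=R_p(\theta)=-\frac{2\log_p\ol\pi}{h}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:roots}, no $f_j$ contributes a trivial zero. So a trivial zero requires $n=2m$ and the vanishing of \eqref{eqn:Etheta} for $\vartheta=\theta^m$. As $\theta(p)=1$, that factor vanishes exactly when $\chi=\one$ and $a\in\{0,1\}$. These two pairs are critical for $\theta^m$ exactly when $m$ is odd. They are always critical for the other summands, since $f_j$ has weight $2j(k-1)+1$. This locates the trivial zeroes. Assume from now on that $n=2m$ with $m$ odd.

For every non-negative multiple $t$ of $p-1$, the interpolation formula for $\theta$ reads
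\[
L_{p,1}(1+t,\theta)=L_{p,0}(-t,\theta)=(1-p^t)L(-t,\theta),
\]
and this is $0$ for $t=0$. Take $t$ and $z$ as in Proposition \ref{prop:cong}, and let $r\to\infty$. Then $t$, $p^t$ and $p^{2r}/t$ tend to $0$ in $\QQ_p$. Also $z=\exp_p(t\lambda)$, so $(z-1)/t\to\lambda$. Dividing the congruence of the proposition by $t$, we obtain
\begin{equation}\label{eqn:gross}
L'_{p,1}(1,\theta)=-L'_{p,0}(0,\theta)=\lim_{r\to\infty}\frac{L(-t,\theta)}{t}=-2\lambda\,L(0,\theta).
\end{equation}
Since $L(i,\theta)/\Omega_{i,\theta,\one}=L(0,\theta)\ne0$ for $i=0,1$, this says that $\Lan(1,\theta)=-\Lan(0,\theta)=-2\lambda$.

By the definition of $\mu_{\rho_n}$, we have $L_{p,i}(s,\rho_n)=L_{p,i}(s,\theta)P_i(s)$, where $P_i$ is analytic and
\[
P_i(i)=\prod_{j=1}^mL_p(i+j(k-1),f_j,\one)=\mc E^+(i,\rho_n)\prod_{j=1}^m\frac{L(i+j(k-1),f_j)}{\Omega_{i+j(k-1),f_j,\one}}.
\]
Thus $L'_{p,i}(i,\rho_n)=L'_{p,i}(i,\theta)P_i(i)$, which is the equality in \eqref{eqn:main} with $\Lan(i,\rho_n)=\Lan(i,\theta)$.

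It remains to see that the derivative is non-zero. We know that $\lambda\neq0$, and $\mc E^+(i,\rho_n)\ne0$ by Lemma \ref{lem:roots}. The value $L(1+j(k-1),f_j)=L(1,\nu^j)$ is non-zero by Hecke's theorem that the $L$-function of a non-trivial unitary Hecke character does not vanish at $1$ \cite[Ch.~XV, \S4]{Lan94}. The functional equation of $f_j$ makes $L(j(k-1),f_j)$ a non-zero multiple of the complex conjugate of this value. Hence $P_i(i)\ne0$ for $i=0,1$.
\end{proof}

\section{The arithmetic \texorpdfstring{$L$}{L}-invariant}

Let $n=2m$ with $m$ odd, and take coefficients in a finite extension $K$ of $\QQ_p$ containing the values of $\eta$. On $G_p$, the character $\eta^c$ is unramified and sends $\Frob_p$ to $\eta(\ol{\mf p})=\alpha_p$. Since $\eta\eta^c$ is the restriction of $\det\rho_f$ to $G_F$, we have
\begin{equation}\label{eqn:nu}
\nu=\psi\,\chi_p^{k-1}(\eta^c)^{-2}.
\end{equation}
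In particular $\nu=\chi_p^{k-1}$ on $I_p$.

We recall Greenberg's definition \cite{Gre94}, in the normalization of \cite[\S1.2]{Har12}, for $V=\rho_n$ and $V=\theta$. The restriction of $V$ to $G_p$ is the direct sum of the characters $\nu^j$, with $|j|\le m$ in the first case and $j=0$ in the second. So $V$ is ordinary, with $\Fil^0V$ the sum of the terms with $j\ge0$ and $\Fil^1V$ the sum of those with $j\ge1$. No $\nu^j$ equals $\chi_p$ on $G_p$, since by \eqref{eqn:nu} this would force $\alpha_p$ to be a root of unity. Greenberg's exceptional subquotient is therefore the trivial representation $W=\Fil^0V/\Fil^1V=K$. By local class field theory, $H^1(\QQ_p,W)=\Hom_{\mathrm{cts}}(G_p,K)$ has as a basis $\log_p\chi_p$ and the unramified homomorphism $\nr$ with $\nr(\Frob_p)=1$.

Let $\mc T(V)\subset H^1(\QQ,V)$ be the space of classes that are unramified outside $p$ and whose restriction to $G_p$ lies in $H^1(\QQ_p,\Fil^0V)$. Let $\Lambda(V)$ be the image of $\mc T(V)$ in $H^1(\QQ_p,W)$. The invariant at $s=1$ is the slope defined by
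\begin{equation}\label{eqn:slope}
\Lambda(V)=K\cdot\bigl(\log_p\chi_p+\LGr(1,V)\nr\bigr).
\end{equation}
At $s=0$ one sets $\LGr(0,V)=-\LGr(1,V^\vee)$, as in \cite[\S4]{Har13}. To ensure that $\Lambda(V)$ is a line of the form \eqref{eqn:slope}, Greenberg assumes that a Selmer group vanishes. Here we can verify it directly.

\begin{proposition}\label{prop:line}
Both $\Lambda(\rho_n)$ and $\Lambda(\theta)$ are the line spanned by
\begin{equation}\label{eqn:lognu}
(\log_p\nu)|_{G_p}=(k-1)\log_p\chi_p-2\log_p(\alpha_p)\nr.
\end{equation}
\end{proposition}

\begin{proof}
Equation \eqref{eqn:lognu} is the logarithm of \eqref{eqn:nu}. The inclusion $\theta\to\rho_n$ and the projection $\rho_n\to\theta$ given by Proposition \ref{prop:decomp} are $G_\QQ$-equivariant, respect $\Fil^0$, and induce the identity on $W$. Hence $\Lambda(\rho_n)=\Lambda(\theta)$.

Restriction to $G_F$ identifies $H^1(\QQ,\theta)$ with the space of continuous homomorphisms $\phi:G_F\to K$ such that $\phi(cgc)=-\phi(g)$. These are unramified outside $p$ by local class field theory, and $\Fil^0\theta=\theta$, so $\mc T(\theta)=H^1(\QQ,\theta)$. As $\nu^c=\nu^{-1}$, one such homomorphism is $\log_p\nu$. Given any $\phi$, we can by \eqref{eqn:lognu} subtract a multiple of $\log_p\nu$ to make it unramified at $\mf p$, and so by conjugation at $\ol{\mf p}$. The difference then factors through the finite class group of $F$, so it is zero. Thus $\log_p\nu$ spans $\mc T(\theta)$.
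\end{proof}

\begin{theorem}[Harron]\label{thm:B}
Let $f$ be as in Theorem \ref{thm:A}, and let $n=2m$ with $m$ odd. Then
\[
\Lan(i,\rho_n)=\LGr(i,\rho_n)=\LGr(i,\theta)\quad(i=0,1),
\qquad\text{and}\qquad
\LGr(1,\rho_n)=-\frac{2\log_p\alpha_p}{k-1}.
\]
\end{theorem}

\begin{proof}
Proposition \ref{prop:line} gives $\LGr(1,\rho_n)=\LGr(1,\theta)=-2\log_p(\alpha_p)/(k-1)$. By \eqref{eqn:alpha} this is $-2\lambda$, which is $\Lan(1,\rho_n)$ by Theorem \ref{thm:A}. The character $\theta$ is self-dual, and so is $\rho_n$, because the dual of $\Ind_F^\QQ\nu^j$ is $\Ind_F^\QQ(\nu^c)^j\cong\Ind_F^\QQ\nu^j$. Therefore $\LGr(0,\rho_n)=\LGr(0,\theta)=2\lambda=\Lan(0,\rho_n)$.
\end{proof}

\begin{remark}\label{rem:selmer}
Greenberg's Selmer hypothesis does hold for $\rho_n$, as Harron shows in \cite[\S4]{Har13}. The group in question is the Bloch--Kato group $H^1_f(\QQ,\rho_n)$ \cite[\S1.1]{Har12}. Its $\theta$-component is zero because $\log_p\nu$ is ramified at $\mf p$. The other components vanish by the theorem of Kato, deduced in the CM case from work of Rubin, that $H^1_f$ is zero for every non-central critical twist of a newform \cite[Theorem 14.2 and \S15]{Kato04}. We do not reprove this deep result, and we have not used it. It says that $\mc T(\rho_n)\to\Lambda(\rho_n)$ is injective, whereas the $L$-invariant depends only on the image of this map.
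\end{remark}

\end{document}
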